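\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\crn}{cr}
\newcommand{\exc}{\ex_{\mathrm{cr}}}

\title{A Crossing Lemma for Every Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized planar Tur\'an problem asks for the largest number of copies of a graph $H$ in a planar graph with $n$ vertices. We determine how this number grows when $x$ crossings are allowed. For $H=K_2$ the answer is the Crossing Lemma, and for bounded $x$ it is known to be an integer power of $n$. We show that for every $H$, and for all $n$ and $x$ above a constant, the maximum is attained by a nested blow-up of $H$, up to a factor polylogarithmic in $x$. As a consequence, its exponent is a piecewise linear function with rational coefficients that can be computed from $H$. We also show that the logarithmic factor is necessary, so that the power law of the planar case fails once the number of crossings grows.
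\end{abstract}

\section{Introduction}

Given graphs $H$ and $F$, the generalized Tur\'an number $\ex(n,H,F)$ of Alon and Shikhelman~\cite{AS} is the largest number of copies of $H$ in an $F$-free graph on $n$ vertices. Gy\H{o}ri, Paulos, Salia, Tompkins and Zamora~\cite{GPSTZ} introduced the analogue $\ex_{\mathcal P}(n,H,\mathcal F)$, in which the host graph is planar and avoids every graph of a family $\mathcal F$. The case $\mathcal F=\emptyset$ is older. Hakimi and Schmeichel~\cite{HS} treated cycles, Alon and Caro~\cite{AC} treated complete bipartite graphs, and Wormald~\cite{Wo} and Eppstein~\cite{Ep} showed that a $3$-connected graph has only linearly many copies. In~\cite{GPSTZ} the order of magnitude was found for all trees, and it was conjectured to be an integer power of $n$ for every $H$.

This conjecture is now a theorem. Huynh, Joret and Wood~\cite{HJW} identified the exponent for graphs on any fixed surface. Liu~\cite{Liu} proved integrality for every hereditary class of bounded expansion, which also covers forbidden subgraphs. In each case the order of magnitude is attained by duplicating parts of $H$, as in the constructions of~\cite{GPSTZ}. Leading constants have since been determined for cycles and for paths of even length~\cite{CM,Lv,LW1,LW2}.

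After an extremal number is found, it is natural to ask what happens above it. If a graph has many more copies of $H$ than any planar graph of its order, how far from planar must it be? For $H=K_2$ this is answered by the Crossing Lemma of Ajtai, Chv\'atal, Newborn and Szemer\'edi~\cite{ACNS} and Leighton~\cite{Le}: every drawing of a graph with $n$ vertices and $m\ge 4n$ edges has $\Omega(m^3/n^2)$ crossings, and this is best possible. The lemma has been extended to multigraphs, to other ways of counting crossings, and to graphs with forbidden subgraphs~\cite{PST,ChM}; see T\'oth's survey~\cite{To}. These extensions still count edges. Other subgraphs have been counted in sparse classes, such as $1$-planar graphs~\cite{GHMTZ} or graphs of bounded crossing number~\cite{Liu}. We know of no result for general $H$ in which the number of crossings is a free parameter.

In this paper we answer the question for every $H$ and over the whole range from bounded crossing number to complete graphs. The answer is tight up to a power of the logarithm of the number of crossings, and we show that such a factor cannot be avoided.

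\section{Notation and Results}

Throughout, $H$ is a fixed graph with $h$ vertices and at least one edge, and all constants depend only on $H$. We write $\N(H,G)$ for the number of copies of $H$ in $G$, and $[t]=\{1,\dots,t\}$. Logarithms have base $2$. In a drawing, no edge passes through a vertex, edges meet only at common ends and at finitely many proper crossings, and no three edges share a crossing. The crossing number $\crn(G)$ is the least number of crossings in a drawing of $G$ in the plane. It is attained by a \emph{simple} drawing, one in which any two edges have at most one common point. We study
\[
\exc(n,H,x)=\max\{\N(H,G): v(G)\le n,\ \crn(G)\le x\}.
\]
Thus $\exc(n,H,0)=\ex_{\mathcal P}(n,H,\emptyset)$, and the Crossing Lemma says that $\exc(n,K_2,x)=\Theta(n+n^{2/3}x^{1/3})$ for $x\le n^4$.

A family of sets is \emph{laminar} if any two members are disjoint or nested.

\begin{definition}\label{def:blowup}
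Let $\cL$ be a laminar family of nonempty subsets of $V(H)$, with a positive integer $t_K$ for each $K\in\cL$. For a vertex $v$ and an edge $e=uv$ of $H$, put $\cL_v=\{K\in\cL:v\in K\}$ and $\cL_e=\cL_u\cup\cL_v$. The \emph{nested blow-up} $H[\cL,t]$ has a vertex $(v,a)$, said to be of type $v$, for each $v\in V(H)$ and $a\in\prod_{K\in\cL_v}[t_K]$. Two vertices $(u,a)$ and $(v,b)$ are adjacent if $uv\in E(H)$ and $a_K=b_K$ for all $K\in\cL_u\cap\cL_v$.
\end{definition}

In words, we take $t_K$ copies of each maximal set $K$ and repeat the construction inside every copy. Singletons give ordinary blow-ups, and pairwise nonadjacent sets give the constructions of~\cite{GPSTZ,HJW}. For $H=K_2$ we get disjoint unions of complete bipartite graphs, which show that the Crossing Lemma is tight.

For $\cJ\subseteq\cL$ let $t(\cJ)=\prod_{K\in\cJ}t_K$. Each choice of all the coordinates $a_K$ gives a different induced copy of $H$, so $H[\cL,t]$ has $t(\cL)$ of these \emph{canonical} copies. Let $\bl(n,H,x)$ be the largest value of $t(\cL)$ over the nested blow-ups with at most $n$ vertices and crossing number at most $x$. Our main result is that this lower bound is essentially the truth.

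\begin{theorem}\label{thm:main}
For every graph $H$ there are constants $x_0$ and $C$ such that, for all $n\ge h$ and $x\ge x_0$,
\[
\bl(n,H,x)\le\exc(n,H,x)\le C(\log x)^C\,\bl(n,H,x).
\]
\end{theorem}

Since canonical copies are induced, the same bounds hold for induced copies. The function $\bl$ is determined, up to a constant factor, by finitely many linear programs.

\begin{theorem}\label{thm:lp}
There is an algorithm which, given $H$, finds finitely many nonnegative rationals $\alpha_{ij},\beta_{ij}$ such that, for all $n\ge h$ and $x\ge x_0$,
\[
\bl(n,H,x)=\Theta\Big(\max_i\min_j\, n^{\alpha_{ij}}x^{\beta_{ij}}\Big).
\]
\end{theorem}

In particular, for every $\xi>0$ the ratio $\log\exc(n,H,n^\xi)/\log n$ converges, and the limit is the piecewise linear function $\max_i\min_j(\alpha_{ij}+\beta_{ij}\xi)$. The algorithm uses Ramsey's theorem and is not meant to be efficient. Near planarity we obtain a robust form of the integer exponent theorem.

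\begin{corollary}\label{cor:small}
For every $H$ there are an integer $k\ge0$, a rational $\gamma\ge0$ and a constant $C_0$ such that, for $x\ge x_0$ and $n\ge x^{C_0}$,
\[
\Omega(n^kx^\gamma)\le\exc(n,H,x)\le n^kx^\gamma(\log x)^{O(1)}.
\]
\end{corollary}

If $H$ is planar, then $k$ is the exponent of $\ex_{\mathcal P}(n,H,\emptyset)$, because the exponent in~\cite{HJW} does not depend on the surface. At the other end of the range, the linear programs can be written down without reference to drawings.

\begin{theorem}\label{thm:dense}
For $n\ge h$ and $x\ge\max(x_0,n^2)$, the function $\bl(n,H,x)$ is within a constant factor of the maximum of $t(\cL)$ over all laminar families $\cL$ and real numbers $t_K\ge1$ such that
\[
t(\cL_v)\le n\quad\text{for all }v\in V(H),\qquad
\frac{t(\cL_u\cup\cL_v)^2}{t(\cL_u\cap\cL_v)}\le x\quad\text{for all }uv\in E(H).
\]
\end{theorem}

For $H=K_2$ the Crossing Lemma is sharper than Theorem~\ref{thm:main}, as it has no logarithmic factor. In general this factor is needed. Let $H_0$ be the $8$-vertex graph obtained from the edges $uv$, $uw_1$, $vw_1$, $uw_2$, $vw_3$ by attaching one leaf to each of $w_1,w_2,w_3$.

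\begin{theorem}\label{thm:log}
For all sufficiently large $x$ and all $n\ge x$,
\[
\bl(n,H_0,x)=O(n^3x^{2/3})\qquad\text{and}\qquad
\exc(n,H_0,x)=\Omega\big(n^3x^{2/3}(\log x)^{1/3}\big).
\]
\end{theorem}

By Theorems~\ref{thm:main} and~\ref{thm:log}, $\exc(n,H_0,x)$ is not $\Theta(n^ax^b)$ in this range for any $a$ and $b$. For $j$ disjoint copies of $H_0$ both bounds are raised to the power $j$, so the exponent $C$ in Theorem~\ref{thm:main} must depend on $H$. We expect that nothing worse than a power of the logarithm occurs.

\begin{conjecture}
For every $H$ there is a rational $c\ge0$ such that $\exc(n,H,x)=\Theta(n^kx^\gamma(\log x)^c)$ in the range of Corollary~\ref{cor:small}.
\end{conjecture}

The proof of Theorem~\ref{thm:main} turns an arbitrary drawing into a drawing of a nested blow-up. Using separators, we group the copies of $H$ into clusters in which many pairs of copies intersect. Either a cluster has a popular vertex, or many of its edges cross a single edge. In the second case we reroute those edges through one point, which then acts as a popular vertex. Repeating this makes the graph tree-like, and the blow-up is drawn along a random subtree.

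Several ingredients come from earlier work. Recursive splitting of drawings goes back to Leighton~\cite{Le} and Pach, Spencer and T\'oth~\cite{PST}, and the use of string graph separators to Fox and Pach~\cite{FP}. The regularization step is that of~\cite{ANSTV}. The multiplicities are chosen as in the greedy algorithm for polymatroids, and blow-ups with coordinates indexed by subsets appear as normal relations in~\cite{AKNS}. Lemma~\ref{lem:local} is in the spirit of Kyn\v{c}l's local criterion for drawings of complete graphs~\cite{Ky}.

\section{The Crossing Number of a Nested Blow-up}\label{sec:lp}

In this section we prove Theorem~\ref{thm:lp}. An edge of $H[\cL,t]$ is specified by its type $e\in E(H)$ and its coordinates $a_K$, $K\in\cL_e$. The \emph{kind} of an ordered pair of distinct edges, of types $e$ and $f$, is the triple $\kappa=(e,f,\cJ)$, where $\cJ$ is the set of those $K\in\cL_e\cap\cL_f$ in which their coordinates agree. Define the monomial
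\[
M_\kappa(t)=t(\cL_e)\,t(\cL_f)/t(\cJ).
\]
There are at most $M_\kappa(t)$ pairs of kind $\kappa$, and there are $\Omega(M_\kappa(t))$ if every $t_K\ge2$.

Write $H[\cL,s]$ for the blow-up with all $t_K=s$. A \emph{scheme} is a pair $(\cL,\cX)$, where $\cX$ is a set of kinds. It is \emph{$s$-drawable} if $H[\cL,s]$ has a simple drawing in which the kind of every crossing pair lies in $\cX$. It is \emph{drawable} if it is $s$-drawable for all $s$. For fixed $s$ the condition is decidable, since a finite graph has finitely many simple drawings up to homeomorphism.

\begin{lemma}\label{lem:local}
There is an integer $R\ge2$, computable from $H$, such that every $R$-drawable scheme is drawable.
\end{lemma}

\begin{proof}
Orient the edges of $H$, and hence those of its blow-ups. The \emph{record} of a simple drawing tells us which pairs of edges cross and with which sign, in which order two edges cross a third, and the cyclic order of any three edges at a common vertex. Each entry concerns at most three edges. The \emph{order type} of a tuple of edges consists of their types and, for each $K$, the order and equality relations among their $K$-coordinates. Let $D$ bound the number of order types of pairs of edges.

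Take a drawing of $H[\cL,R]$ which obeys $\cX$. Colour each choice of a $3$-set in every coordinate by the record of the drawing of $H[\cL,3]$ that it induces. If $R$ is a large enough computable number, the product Ramsey theorem~\cite{GRS} gives a set of $4D+2$ values in every coordinate within which the colour is constant. Discard the two largest values in every coordinate. We obtain a drawing of $H[\cL,4D]$ in which each entry of the record depends only on the order type of the edges concerned.

Let $\Gamma$ be the infinite blow-up with all coordinates in $\mathbb Q$, and define a record on $\Gamma$ by the same rule. Any $4D$ edges of $\Gamma$ have the record of a plane drawing. In particular, the crossings on each edge are linearly ordered and the edges at each vertex are cyclically ordered. So each finite set $E$ of edges determines a graph, with crossings regarded as vertices, together with a rotation system. Let $\Sigma(E)$ be the oriented surface with boundary obtained by thickening this graph. If $E'\subseteq E$, then $\Sigma(E')$ is a subsurface of $\Sigma(E)$. We know that $\Sigma(E)$ has genus $0$ when $|E|\le4D$. It suffices to prove this for all finite $E$, since $E$ then has a plane drawing with the given record.

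Say that two edges of $\Gamma$ \emph{meet} if they cross or share an end. The order automorphisms of $\mathbb Q$ in the various coordinates preserve this relation and act transitively on the pairs of each order type. Hence distances in the meeting graph take at most $D$ values, and every finite distance is less than $D$. After enlarging $E$, we may assume that in each component of $\Sigma(E)$ every edge is linked to a fixed root edge by a chain of at most $D$ edges of $E$, in which consecutive edges meet.

Whenever a closed walk passes from one edge of $E$ to another, join both edges to the root along their chains. This writes the walk, modulo $2$, as a sum of closed walks that each use at most $2D$ edges of $E$. Such walks therefore generate $H_1(\Sigma(E);\mathbb Z_2)$. Any two of them lie in some $\Sigma(E')$ with $|E'|\le4D$, so their intersection number is $0$. The intersection form of $\Sigma(E)$ thus vanishes, and $\Sigma(E)$ has genus $0$.
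\end{proof}

For real $n,x\ge1$, let $\Phi(n,x)$ be the maximum of $t(\cL)$ over all drawable schemes $(\cL,\cX)$ and all real $t_K\ge1$ such that
\begin{equation}\label{eq:program}
t(\cL_v)\le n\quad(v\in V(H)),\qquad M_\kappa(t)\le x\quad(\kappa\in\cX).
\end{equation}
If $\lambda\ge1$ and we replace each $t_K$ by $\max(1,t_K/\lambda)$, then every monomial either becomes $1$ or is divided by at least $\lambda$. Since $|\cL|\le2h$, this gives
\begin{equation}\label{eq:scale}
\Phi(\lambda n,\lambda x)\le\lambda^{2h}\,\Phi(n,x).
\end{equation}
Fix $x_0\ge h^4$ larger than the number of kinds for every $\cL$.

\begin{lemma}\label{lem:phi}
We have $\bl(n,H,x)=\Omega(\Phi(n,x))$ for $n\ge h$ and $x\ge x_0$. Conversely, if $x\ge1$ and $H[\cL,t]$ has at most $n$ vertices and crossing number at most $x$, then $t(\cL)=O(\Phi(n,x))$.
\end{lemma}

\begin{proof}
Take a solution attaining $\Phi(n/h,x/x_0)$ and round the $t_K$ down. The blow-up has at most $n$ vertices and a drawing with at most $\sum_{\kappa\in\cX}M_\kappa(t)\le x$ crossings. By~\eqref{eq:scale} it has $\Omega(\Phi(n,x))$ canonical copies.

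For the converse, delete from $\cL$ the sets with $t_K<R$. This passes to a subgraph and changes $t(\cL)$ by a bounded factor. Take a simple drawing with at most $x$ crossings, and keep a uniformly random $R$-subset of each $[t_K]$. By symmetry, a pair of edges of kind $\kappa$ survives with probability $O(1/M_\kappa(t))$. So for a large constant $A$, with positive probability no crossing pair with $M_\kappa(t)>Ax$ survives. The scheme $(\cL,\{\kappa:M_\kappa(t)\le Ax\})$ is then $R$-drawable, hence drawable. Therefore $t(\cL)\le\Phi(n,Ax)=O(\Phi(n,x))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
By Lemma~\ref{lem:phi} we have $\bl=\Theta(\Phi)$, and by Lemma~\ref{lem:local} the drawable schemes can be listed. For the $i$th scheme, maximizing $t(\cL)$ subject to~\eqref{eq:program} is a linear program in the nonnegative variables $\log t_K$. Its dual has a rational feasible region which does not depend on $n$ or $x$. The $j$th vertex of this region has value $\alpha_{ij}\log n+\beta_{ij}\log x$, with $\alpha_{ij},\beta_{ij}$ nonnegative and rational. By duality,
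\begin{equation}\label{eq:maxmin}
\Phi(n,x)=\max_i\min_j\,n^{\alpha_{ij}}x^{\beta_{ij}},
\end{equation}
as required.
\end{proof}

\section{A General Upper Bound}\label{sec:upper}

In this section we prove Theorem~\ref{thm:main} with $\log n$ in place of $\log x$. We write $A\lesssim B$ if $A\le C(\log 2n)^CB$ for a constant $C$, and $A\approx B$ if $A\lesssim B\lesssim A$.

\begin{proposition}\label{prop:upper}
For all $n\ge h$ and $x\ge1$ we have $\exc(n,H,x)\lesssim\Phi(n,x)$.
\end{proposition}

A \emph{string graph} is an intersection graph of arcwise connected sets in the plane. We use the following separator theorem. The logarithm in it can be removed~\cite{Lee}, but we do not need this.

\begin{theorem}[Matou\v{s}ek~\cite{Ma}]\label{thm:sep}
Every string graph with $m\ge2$ edges has a set of $O(\sqrt m\log m)$ vertices whose removal leaves components that each contain at most two thirds of the vertices.
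\end{theorem}

\begin{lemma}\label{lem:cluster}
Every family of $N$ arcwise connected sets in the plane, with repetitions allowed, has disjoint subfamilies, called \emph{clusters}, with the following properties. The clusters together contain at least $N/2$ of the sets. Sets from different clusters are disjoint. In a cluster of size $s$, at least $\varepsilon s^2$ of the $s^2$ ordered pairs of members intersect, where $\varepsilon=\Omega((\log2N)^{-4})$.
\end{lemma}

\begin{proof}
If a family of size $s$ has at least $\varepsilon s^2$ intersecting pairs, declare it a cluster. Otherwise Theorem~\ref{thm:sep} lets us discard $O(\sqrt\varepsilon\, s\log 2N)$ members so that every component of the intersection graph has size at most $2s/3$, and we continue in each component. The recursion has depth $O(\log2N)$, so $O(\sqrt\varepsilon\,N\log^22N)$ members are discarded in total. This is at most $N/2$ for a suitable $\varepsilon$.
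\end{proof}

Let $G$ have at most $n$ vertices and $N\ge1$ copies of $H$, and fix a simple drawing of $G$ with at most $x$ crossings. Note that $N\le n^h$. Give each vertex of $G$ a random type in $V(H)$. For some outcome there is a family $\cE$ of at least $h^{-h}N$ embeddings $\varphi$ of $H$ in $G$ such that $\varphi(v)$ has type $v$ for every $v$. Each edge used by $\cE$ then has a type in $E(H)$. We will shrink $\cE$ a bounded number of times, and each time we delete the vertices and edges that are no longer used.

We will also reroute edges. To \emph{switch} an edge $e$ of $H$ is to subdivide it by a new vertex $w_e$, to subdivide every edge of $G$ of type $e$, and to identify the new vertices of $G$ in groups. The resulting vertices are the \emph{switches} of type $w_e$. We write $d(z)$ for the number of edges of $G$ that pass through a switch $z$. After some edges have been switched, $H$ has become a graph $H'$, the graph $G$ has become a multigraph $G'$, and each $\varphi\in\cE$ is an embedding of $H'$ in $G'$.

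\begin{lemma}\label{lem:tree}
We can shrink $\cE$ to a family of size $\gtrsim N$ and switch some edges of $H$ so that the following hold for some rooted forest $T$ on $V(H')$.
\begin{enumerate}[(i)]
\item Every edge of $H'$ joins a vertex to one of its ancestors. If $e$ is switched, then $w_e$ is an ancestor of both ends of $e$.
\item If $u$ is an ancestor of $v$, then $\varphi(v)$ determines $\varphi(u)$ for $\varphi\in\cE$.
\item $G'$ has a drawing with $\lesssim x$ crossings in which any two edges cross $O(1)$ times.
\item The sum of $d(z)^2$ over all switches $z$ is $\lesssim x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build $T$ from the roots down. At each stage there is an \emph{active} subgraph of $H$, initially $H$ itself. Each of its components is assigned a vacant place in $T$, initially that of a root. In one round we take an active component $Q$ and fill its place with a vertex $w$. This is either a vertex of $Q$, or the vertex $w_e$ for an edge $e$ of $Q$ that we switch. We delete $w$ or $e$ from the active subgraph, and the components that remain of $Q$ get places directly below $w$. After at most $h+e(H)$ rounds nothing is active, and (i) holds.

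Write $\varphi(Q)$ for the part of the current drawing covered by the image of $Q$. We maintain (ii), (iii) and (iv) for what has been built, together with the following property of every active component $Q$:
\begin{equation}\label{eq:inv}
\text{if $\varphi(Q)$ and $\psi(Q)$ intersect, then $\varphi$ and $\psi$ agree on all vertices above the place of $Q$.}
\end{equation}

To carry out a round, apply Lemma~\ref{lem:cluster} to the sets $\varphi(Q)$, $\varphi\in\cE$. For a cluster $\cC$ and an edge $g$, let $p(g)$ be the proportion of the members of $\cC$ that use $g$. Two intersecting sets share a vertex or contain edges that cross. By symmetry and the pigeonhole principle, there is $\delta\gtrsim1$ such that every cluster satisfies one of the following.
\begin{enumerate}[(a)]
\item For some $w\in V(Q)$, at least $\delta|\cC|^2$ pairs $(\varphi,\psi)\in\cC^2$ have $\varphi(w)=\psi(w)$.
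\item For some $e,f\in E(Q)$, possibly equal, at least $\delta|\cC|^2$ pairs $(\varphi,\psi)\in\cC^2$ are such that $\varphi(e)$ crosses $\psi(f)$ and $p(\varphi(e))\ge p(\psi(f))$.
\end{enumerate}
At the cost of a constant factor in $|\cE|$, we keep only clusters that satisfy the same alternative with the same $w$, or with the same $e$ and $f$.

\medskip
\textbf{Case (a).} In each cluster, at least $\delta|\cC|$ members send $w$ to the same vertex. We keep these members.

\medskip
\textbf{Case (b).} Fix a cluster $\cC$. For an edge $g$ of type $f$ used by $\cC$, let $S(g)$ be the set of edges $g'$ of type $e$ that cross $g$ and have $p(g')\ge p(g)$. Then
\[
|S(g)|\le1/p(g)\qquad\text{and}\qquad\sum_g p(g)\,p(S(g))\ge\delta .
\]
Call $g$ \emph{good} if $p(S(g))\ge\delta/2$. The values $p(g)$ of the good edges sum to at least $\delta/2$. Let $c(g)$ be the number of crossings on $g$, and choose a good edge $g$ minimizing $c(g)/p(g)$. Then
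\[
|S(g)|\,c(g)\le\frac{c(g)}{p(g)}\le\frac2\delta\sum_{g'\text{ good}}c(g').
\]
Different clusters use different edges of type $f$, so summing over the clusters gives
\begin{equation}\label{eq:budget}
\sum_{g\text{ chosen}}|S(g)|\,c(g)\lesssim x.
\end{equation}

The chosen edges lie in different clusters, so they are pairwise disjoint arcs. For each chosen $g$, take a thin disc around a subarc of $g$ that contains all its crossings. We may take these discs to be disjoint and free of vertices. We may also regard each of them as a round disc in which the drawing consists of one chord belonging to $g$ and $c(g)$ pairwise disjoint chords crossing it. Put a switch $z$ at a generic point of the disc. For every edge in $S(g)$, replace one of its chords by the two segments joining $z$ to the ends of that chord. Remove any self-intersections of the new half-edges by deleting loops. Finally, keep only those members of $\cC$ with $\varphi(e)\in S(g)$. There are at least $\delta|\cC|/2$ of them.

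The rerouting adds at most $2|S(g)|(c(g)+1)$ crossings in the disc, and $d(z)\le|S(g)|\le c(g)$. So by~\eqref{eq:budget} the number of crossings is still $\lesssim x$, and (iv) persists. Each new half-edge contains only one new segment, and every edge has $O(1)$ chords in a given disc. Hence any two edges still cross $O(1)$ times. No crossing is created between edges whose types have not been switched.

\medskip
In both cases, two surviving members agree on $w$ exactly when they come from the same cluster, where $w=w_e$ in Case (b). Sets from different clusters are disjoint, so~\eqref{eq:inv} holds for the new components. Moreover, the surviving sets $\varphi(Q)$ of a cluster all met one set $\psi(Q)$ before the round: any survivor in Case (a), and any member using $g$ in Case (b). By~\eqref{eq:inv} they agree on all vertices above $w$. Thus $\varphi(w)$ determines the images of the ancestors of $w$, which preserves (ii).
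\end{proof}

We can now find the blow-up.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Apply Lemma~\ref{lem:tree}. For $S\subseteq V(H')$, let $n_S$ be the number of different restrictions $\varphi|_S$ with $\varphi\in\cE$, and write $n_v=n_{\{v\}}$.

\medskip
\textbf{Step 1: regularization.} Call the set of members of $\cE$ with a given restriction to $S$ an \emph{$S$-class}. By dyadic pigeonholing there are numbers $d_S$ and a subfamily $\cE_1$ of size $\theta|\cE|$, with $\theta\gtrsim1$, such that for every $S$ each $S$-class meeting $\cE_1$ has size in $[d_S,2d_S)$. There are at most $|\cE|/d_S$ such $S$-classes. Repeatedly delete from $\cE_1$ any $S$-class with fewer than $2^{-v(H')-1}\theta d_S$ remaining members. At most half of $\cE_1$ is deleted, and afterwards every nonempty $S$-class has size $\approx d_S$. Rename the remaining family $\cE$. Then $|\cE|\gtrsim N$, and
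\begin{equation}\label{eq:reg}
\text{for $S\subseteq S'$, each restriction to $S$ has $\approx n_{S'}/n_S$ extensions to $S'$.}
\end{equation}

\medskip
\textbf{Step 2: the multiplicities.} Order $V(H')$ linearly so that ancestors come first. Let $t_v\ge1$ be the least number of ways in which a restriction to the set of all predecessors of $v$ extends to $v$. Write $t(S)=\prod_{v\in S}t_v$. By~\eqref{eq:reg} the product telescopes, giving $t(V(H'))\gtrsim|\cE|$. A restriction to any subset of the predecessors of $v$ also has at least $t_v$ extensions to $v$. Therefore
\begin{equation}\label{eq:chain}
t(S)/t(I)\le n_S/n_I\qquad\text{whenever $I$ is an initial segment of $S$.}
\end{equation}

Let $\up v$ consist of $v$ and its ancestors, so that $n_{\up v}=n_v$ by (ii). For an edge $e=uv$ of $H$, put
\[
\up e=\up u\cup\up v,\qquad m_e=n_{\up e},\qquad M_e=t(\up e).
\]
Then $m_e$ is the number of remaining edges of $G$ of type $e$, and $M_e\le m_e$ by~\eqref{eq:chain}. If $e$ is switched, then $\up w_e$ is an initial segment of $\up e$. By~\eqref{eq:chain}, the Cauchy--Schwarz inequality and (iv),
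\begin{equation}\label{eq:light}
\frac{M_e^2}{t(\up w_e)}\le\frac{m_e^2}{n_{w_e}}\le\sum_{z\text{ of type }w_e}d(z)^2\lesssim x .
\end{equation}

Let $B$ be the graph with vertices $(v,a)$, where $v\in V(H)$ and $a\in\prod_{y\in\up v}[t_y]$, in which $(u,a)$ and $(v,b)$ are adjacent if $uv\in E(H)$ and $a,b$ agree on $\up u\cap\up v$. This is the nested blow-up given by the laminar sets $\{v\in V(H):y\in\up v\}$ for $y\in V(H')$, where we multiply the multiplicities of repeated sets. It has $t(V(H'))\gtrsim N$ canonical copies, $M_e$ edges of type $e$, and at most $\sum_{v\in V(H)}n_v\le n$ vertices. By Lemma~\ref{lem:phi} and~\eqref{eq:scale}, it remains to show that $\crn(B)\lesssim x$.

\medskip
\textbf{Step 3: the drawing.} For each switched $e$, route every edge of $B$ of type $e$ through a new vertex $(w_e,a)$, where $a$ consists of its coordinates on $\up w_e$. Call the resulting multigraph $B'$ and its edges \emph{pieces}. By (i), one end of each piece has a type that is a descendant of the type of the other end. This \emph{lower end} is always a vertex of $B$.

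By (ii), the vertices of $G'$ form a rooted forest in which the parent of $\varphi(v)$ is the image under $\varphi$ of the parent of $v$. Add a common parent of all the roots, and treat its type as $\emptyset$, with $n_\emptyset=1$. If $u$ is the parent of $v$, then each vertex of type $u$ has $\approx n_v/n_u$ children of type $v$, and it has at least $t_v$ of them. For each such vertex and each such $v$, choose independently a uniformly random injection of $[t_v]$ into these children. Reading the coordinates from the top down, we obtain an injection $\pi\colon V(B')\to V(G')$ that preserves types and ancestors.

Consider a piece that belongs to an edge of type $e$ and has lower end $(v,a)$. Assign to it, independently and uniformly at random, an edge of $G'$ at $\pi(v,a)$ of the same type in $H'$. By~\eqref{eq:reg} there are $\approx m_e/n_v$ choices. Each choice leads to an ancestor of $\pi(v,a)$, namely the image of the other end of the piece. Draw the piece close to its assigned edge. Pieces assigned to the same edge have the same ends, so they can be drawn side by side without crossings. Finally, in a small disc around each switch, separate the edges passing through it so that any two cross at most once there. After deleting loops, we have a drawing of $B$.

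\medskip
\textbf{Step 4: the crossings.} At the switches of type $w_e$ there are at most $t(\up w_e)\big(M_e/t(\up w_e)\big)^2$ crossings, which is $\lesssim x$ by~\eqref{eq:light}. Every other crossing lies near a crossing of $G'$.

Consider pairs of distinct pieces that belong to edges of types $e$ and $f$ and have lower ends $(u,a)$ and $(v,b)$. Let $I$ be the longest initial segment of the chain $\up u\cap\up v$ on which $a$ and $b$ agree. There are $O(1)$ choices for $e,f,u,v,I$, and we fix one. The number of pairs is then at most $M_eM_f/t(I)$.

Suppose first that $e$ and $f$ are both switched and $w_e,w_f\in I$. Then $t(I)^2\ge t(\up w_e)\,t(\up w_f)$, so there are $\lesssim x$ pairs by~\eqref{eq:light}. By (iii), each pair contributes $O(1)$ crossings.

Otherwise we may assume that $f$ is not switched or that $w_f\notin I$. In the first case $\up f=\up v$, and in the second case $I\subseteq\up w_f$. In both cases $I$ is an initial segment of $\up f$. By~\eqref{eq:chain}, the number of pairs is at most $m_em_f/n_I$. The probability that a given pair is assigned to two given edges of $G'$ is
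\[
\lesssim\frac1{n_I}\cdot\frac{n_I}{n_u}\cdot\frac{n_I}{n_v}\cdot\frac{n_u}{m_e}\cdot\frac{n_v}{m_f}=\frac{n_I}{m_em_f}.
\]
The five factors account for the common chain $I$, the rest of $\up u$, the rest of $\up v$, and the two choices of edges. These choices are independent, except that directly below $I$ the same injection may be used at two different arguments, which costs a factor of at most $2$. So the expected number of crossings that these pairs produce near a given crossing of $G'$ is $\lesssim1$.

By (iii), the expected total number of crossings is $\lesssim x$. Hence $\crn(B)\lesssim x$.
\end{proof}

\section{The Number of Copies When the Crossing Number Is Small}

In this section we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:small}. We need two known results. The first is a special case of Liu's theorem on classes of bounded expansion.

\begin{theorem}[Liu~\cite{Liu}]\label{thm:liu}
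For every fixed $c\ge\crn(H)$ there is an integer $k\ge0$ such that $\exc(n,H,c)=\Theta(n^k)$.
\end{theorem}

\begin{theorem}[Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO}]\label{thm:td}
For every $h$, the vertices of any planar graph can be coloured with $O_h(1)$ colours so that any $h$ colour classes induce a subgraph of tree-depth at most $h$. That is, the subgraph has a rooted forest on its vertex set, with at most $h$ levels, such that every edge joins a vertex to one of its ancestors.
\end{theorem}

Let $\cG$ be the class of graphs with crossing number at most $x_0$, and let $k$ be the integer given by Theorem~\ref{thm:liu} for $c=x_0$. In~\eqref{eq:maxmin}, the order of the finitely many monomials does not change once $n\ge x^{C_0}$, for a suitable constant $C_0$. So $\Phi$ is a single monomial in that range. Comparing Theorem~\ref{thm:liu} with Lemma~\ref{lem:phi} and Proposition~\ref{prop:upper} at $x=x_0$ identifies the exponent of $n$, and we obtain
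\begin{equation}\label{eq:mono}
\Phi(n,x)=n^kx^\gamma\qquad\text{for }n\ge x^{C_0},
\end{equation}
with $\gamma\ge0$ rational. The next lemma reduces the number of vertices to a power of $x$.

\begin{lemma}\label{lem:reduce}
There are constants $C_1\ge C_0$ and $A$ such that, for $x\ge x_0$, $n'=x^{C_1}$ and $n\ge n'$,
\[
\exc(n,H,x)=O\big(n^k+(n/n')^k\,\exc(An',H,x)\big).
\]
\end{lemma}

\begin{proof}
Take a simple drawing of a graph $G$ with at most $n$ vertices and at most $x$ crossings. Let $X$ be the set of ends of crossed edges, so $|X|\le4x$. Apply Theorem~\ref{thm:td} to the plane graph of uncrossed edges. At the cost of a constant factor we keep only $h$ colour classes. Then there is a rooted forest $F$ on $V(G)$, with at most $h$ levels, such that every edge with an end outside $X$ is uncrossed and joins a vertex to one of its ancestors.

Put $\eta=x^{-h}$. Let $W_0$ consist of $X$, the roots of all subtrees of $F$ with more than $\eta n$ vertices, and all their ancestors. Then $|W_0|=O(x^h)$. If $W\supseteq W_0$ is closed under taking ancestors, call the components of $F-W$ \emph{branches}. A branch has at most $\eta n$ vertices. It has at most $h$ neighbours in $G$ outside itself, and they all lie in $W$.

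For a connected set $P\subseteq V(H)$, let $\partial P$ be its set of neighbours outside $P$. An \emph{extension} of a map $\alpha\colon\partial P\to W$ is an embedding of $H[P]$ in $G-W$ which, together with $\alpha$, also preserves the edges between $P$ and $\partial P$. Each extension lies in one branch. Call $(P,\alpha)$ \emph{rich} if at least $h^2+2$ branches contain an extension.

Given $W_j$, form $W_{j+1}$ by adding, for each pair $(P,\alpha)$ that is not rich for $W_j$, the roots of the branches that contain its extensions. Then $|W_j|\le x^{O(1)}$ for $j\le h^2+1$. For an embedding $\varphi$ of $H$, the vertices of its image and their ancestors form a set of size at most $h^2$. For some $j\le h^2$, this set has the same intersection with $W_j$ as with $W_{j+1}$. Then $(P,\varphi|_{\partial P})$ is rich for every component $P$ of $H-\varphi^{-1}(W_j)$.

So there is a family $\cE$, containing a constant fraction of all embeddings, on which both $W=W_j$ and $S=\varphi^{-1}(W)$ are fixed. Let $P_1,\dots,P_r$ be the components of $H-S$. Say that $(i,\alpha)$ \emph{occurs} if $\alpha=\varphi|_{\partial P_i}$ for some $\varphi\in\cE$. We choose $C_1$ so large that $|W|^2\le n'$ and $|W|+1\le\eta n'$. If $\cE$ is empty there is nothing to prove.

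\medskip
\textbf{Claim.} \emph{We have $|\partial P_i|\le2$ for every $i$. Moreover, let $Y$ be a branch or the empty set. For all the pairs $(i,\alpha)$ that occur, we can simultaneously attach to $G[W\cup Y]$ any number of new copies of $H[P_i]$ along $\alpha$, without creating a crossing.}

\medskip
If $|\partial P_i|\ge3$, then extensions in three branches give a $K_{3,3}$ minor among the uncrossed edges, which is impossible. If $|\partial P_i|\le1$, then $H[P_i]$ with its attaching edges is planar, and new copies can be drawn in small discs. If $\alpha(\partial P_i)=\{a,b\}$, then one extension, together with an $a$--$b$ path through another, shows that this graph stays planar when an edge $ab$ is added. Hence new copies can replace any uncrossed $a$--$b$ path whose inner vertices have no other edges. Each such pair $\{a,b\}$ is joined by paths through more than $h^2$ branches other than $Y$, and each branch serves at most $h^2$ pairs. By Hall's theorem, the pairs can be given paths through distinct branches other than $Y$. Replacing these paths proves the claim.

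\medskip
Note that an induced subgraph of $G$ with at most $h$ vertices in $X$ is drawn with at most $h^4\le x_0$ crossings, so it lies in $\cG$. Attach $s$ new copies of each $H[P_i]$ to $G[\varphi(S)]$, for one $\varphi\in\cE$. By the claim we get a graph in $\cG$ with $O(s)$ vertices and $\Omega(s^r)$ copies of $H$. Therefore $r\le k$.

\medskip
\textbf{Case 1: $r<k$.} Collect the branches into $O(1/\eta)$ groups, each with at most $2\eta n$ vertices. Every $\varphi\in\cE$ lies in the union of $W\setminus X$, at most $r$ groups, and at most $h$ vertices of $X$. There are $O(\eta^{-r}x^h)$ such unions, and each induces a graph in $\cG$ with $O(\eta n)$ vertices. Hence $|\cE|=O(\eta^{k-r}x^hn^k)=O(n^k)$.

\medskip
\textbf{Case 2: $r=k$.} Suppose that $(i,\alpha)$ occurs, witnessed by $\varphi$, and has $\mu$ extensions in a branch $Y$. Attach $|Y|$ new copies of every other $H[P_j]$ to $G[\varphi(S)\cup Y]$. We get a graph in $\cG$ with $O(|Y|)$ vertices and at least $\mu|Y|^{k-1}$ embeddings of $H$. So $\mu=O(|Y|)$. Only $O(1)$ maps $\alpha$ have an extension in a given branch. Thus, if $\mu_i(\alpha)$ is the total number of extensions, the sum of $\mu_i(\alpha)$ over the pairs that occur is $O(n)$.

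Attach $\lceil\mu_i(\alpha)n'/n\rceil$ new copies of $H[P_i]$ to $G[W]$ for each pair $(i,\alpha)$ that occurs. The resulting graph has $O(n'+|W|^2)=O(n')$ vertices, and by the claim it has crossing number at most $x$. Summing over the restrictions $\sigma$ of members of $\cE$ to $S$, we see that it has at least
\[
\sum_\sigma\prod_{i=1}^k\frac{n'}{n}\,\mu_i(\sigma|_{\partial P_i})\ge\Big(\frac{n'}{n}\Big)^k|\cE|
\]
embeddings of $H$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:small}]
The lower bound holds by definition. By Lemma~\ref{lem:phi}, it suffices to prove that $\exc(n,H,x)\le(\log x)^{O(1)}\Phi(n,x)$. For $n\le n'=x^{C_1}$ this follows from Proposition~\ref{prop:upper}. For $n>n'$, Lemma~\ref{lem:reduce}, Proposition~\ref{prop:upper} and~\eqref{eq:scale} give
\[
\exc(n,H,x)\le O(n^k)+(\log x)^{O(1)}(n/n')^k\,\Phi(n',x).
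\]
By~\eqref{eq:mono} we have $(n/n')^k\Phi(n',x)=\Phi(n,x)\ge n^k$, which proves the theorem. The corollary now follows from~\eqref{eq:mono}.
\end{proof}

\section{The Number of Copies When the Crossing Number Is Large}

In this section we prove Theorem~\ref{thm:dense}. We use the standard bound $\crn(K_{p,q})=\Omega(p^2q^2)$ for $p,q\ge3$.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
For an edge $e=uv$ of $H$, put $M_e=t(\cL_e)$ and $c_e=t(\cL_u\cap\cL_v)$. Constant factors in the constraints do not matter, by the rescaling used for~\eqref{eq:scale}.

We start with the construction, and show that every nested blow-up has crossing number $O(\max_eM_e^2/c_e)$. We may assume that $V(H)\in\cL$, if necessary with multiplicity $1$. A \emph{block} of $K\in\cL$ is the set of vertices whose type is in $K$ and which have prescribed coordinates for all members of $\cL$ containing $K$. The blocks form a laminar family. So we can place the vertices on a circle with every block consecutive, and draw the edges as segments.

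Each edge of type $e$ lies in a block of the smallest member of $\cL$ that contains $e$. There are $c_e$ such blocks, and each holds $M_e/c_e$ edges of type $e$. If edges of types $e$ and $f$ cross, then their blocks are nested. Say that the block of the second edge is the inner one, so that $c_f\ge c_e$. The first edge must have an end in this block. The number of such crossings is therefore at most
\[
2M_e\cdot\frac{M_f}{c_f}\le2\sqrt{\frac{M_e^2}{c_e}\cdot\frac{M_f^2}{c_f}},
\]
which gives the claimed bound.

Conversely, suppose that $H[\cL,t]$ has at most $n$ vertices and crossing number at most $x$. Its edges of type $e$ form $c_e$ disjoint copies of some $K_{p,q}$. If $p,q\ge3$, then $x=\Omega(c_ep^2q^2)=\Omega(M_e^2/c_e)$. Otherwise $M_e\le2n$, and so $M_e^2/c_e\le4n^2\le4x$.
\end{proof}

\section{The Logarithmic Factor}

In this section we prove Theorem~\ref{thm:log}. A \emph{$(p,q)$-gadget} on three vertices $w_1,w_2,w_3$ is a copy of $K_{p,q}$ in which the $p$ vertices of the first class are joined to $w_1$ and $w_2$, and the $q$ vertices of the second class are joined to $w_1$ and $w_3$. A nested blow-up can only use gadgets of one shape. The gain comes from using all shapes with $pq$ fixed.

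\begin{proof}[Proof of Theorem~\ref{thm:log}]
We begin with the construction. Let $s=2^\ell$. For each $j\in[\ell]$, take $s$ gadgets with $(p,q)=(2^j,2^{\ell-j})$, all on the same $w_1,w_2,w_3$. Put the gadgets in tiny discs along a horizontal line, with $j$ nondecreasing from left to right. Place $w_1$ below the line. Place $w_2$ and $w_3$ at equal heights above it, with $w_2$ to the right of $w_3$. Draw all edges as segments.

Each gadget has at most $5s$ edges, so there are $O(\ell s^3)$ crossings between edges of the same gadget. Edges of two different gadgets cross only if the edge of the left gadget goes to $w_2$ and the edge of the right gadget goes to $w_3$. The number of these crossings is at most
\[
\sum_{1\le j\le j'\le\ell}s^2\cdot2^j\cdot2^{\ell-j'}\le2\ell s^3 .
\]
Choose $\ell$ so that $\ell s^3=\Theta(x)$, with the implied constant small enough that there are at most $x$ crossings and at most $n/2$ vertices. Then $\ell=\Theta(\log x)$. Attach $\lfloor n/6\rfloor$ leaves to each $w_i$, without crossings. The number of copies of $H_0$ is
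\[
\Omega(n^3\ell s^2)=\Omega\big(n^3x^{2/3}(\log x)^{1/3}\big).
\]

Now let $H_0[\cL,t]$ have at most $n$ vertices and crossing number at most $x\le n$. It has at most $3n+x\le4n$ edges, so there are $O(n^3)$ ways to fix the images of the three pendant edges in a canonical copy. The members of $\cL$ whose coordinates are still free are among $\{u,v\}$, $\{u\}$ and $\{v\}$. Let their multiplicities be $\tau$, $p$ and $q$, taking $1$ for an absent set. The blow-up then contains $\tau$ disjoint $(p,q)$-gadgets on the same three vertices, and we must show that $\tau pq=O(x^{2/3})$. By symmetry we may assume that $p\ge q$.

If $p\ge3$, the gadgets contain $\tau$ edge-disjoint copies of $K_{p,q+2}$, and so $x=\Omega(\tau p^2q^2)$.

If $\tau\ge3$, choose three gadgets at random, and in each of them choose a random vertex $u$ of the first class and a random vertex $v$ of the second. The paths $uw_1$, $uw_2$ and $uvw_3$ of the three gadgets form a subdivision of $K_{3,3}$. In any drawing, two vertex-disjoint paths among these nine must cross~\cite{Tu}. They belong to different gadgets, and at least one of them is an edge $uw_1$ or $uw_2$. Once its gadget is chosen, such an edge is used with probability $1/p$, and any edge is used with probability at most $1/q$. So a given crossing plays this role with probability $O(1/(\tau^2pq))$, and hence $x=\Omega(\tau^2pq)$.

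If both $p\ge3$ and $\tau\ge3$, multiplying the two estimates gives $(\tau pq)^3=O(x^2)$. If just one of these conditions holds, the corresponding estimate gives $\tau pq=O(\sqrt x)$. If neither holds, then $\tau pq\le8$.
\end{proof}

\end{document}
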